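\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\Pom}{{\rm I\!P}}

\begin{document}

\title{EXACT L/T SEPARATION FROM THE AZIMUTHAL ASYMMETRY IN FORWARD
DIFFRACTIVE DIS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the dipole picture the $\cos\phi$ modulation of the leading proton
determines separately the transverse and longitudinal forward cross sections
for $q\bar q$ excitation. We give the explicit linear inversion. It holds for
any dipole cross section, any quark mass and all twists. For massless quarks
at leading twist it reduces to one integral over $\beta$. The fixed $LT/T$
ratio used in the earlier $L/T$ separation is not universal: as $\beta\to1$
it is the upper end of the optimal range
$9/14\le-(1-\beta)QF_{LT}/(p_\perp F_T)\le4/5$. The known large-$\beta$ drop
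of the diffraction slope is likewise the largest that a non-negative gluon
density allows.
\end{abstract}

\section{Helicity cross sections for an arbitrary dipole amplitude}

When the proton is tagged in $ep\to e'p'X$, the interference of longitudinal
and transverse photons shows up in the angle $\phi$ between the lepton and
proton planes. Pronyaev~\cite{P} and Nikolaev, Pronyaev and
Zakharov~\cite{NPZ} (see also~\cite{NZ97}) proposed to obtain
$R^D=\sigma_L/\sigma_T$ from this asymmetry at a single beam energy. Their
method rests on the ratio
\begin{equation}
\frac{F_{LT}}{F_T}=\frac{p}{Q}\,
\frac{12\beta^3(2-3\beta)}{(1-\beta)(3+4\beta+8\beta^2)},
\label{old}
\end{equation}
where $p\equiv p_\perp$ is the transverse momentum transfer. (We use the
conventions of~\cite{P}; $F_{LT}$ in~\cite{NPZ} is twice as large.) This
ratio was derived at leading twist, for heavy quarks and to leading
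logarithmic accuracy. It was then applied to light quarks, and a test with
three gluon parameterizations gave errors in $R^D$ of up to about
12\%~\cite{NPZ}. Other studies of the interference terms give bounds on
$\sigma_L$~\cite{ANDL}, or treat the colour non-singlet and hard-scattering
backgrounds~\cite{LSS}. ZEUS has measured the asymmetry~\cite{ZEUS}, while H1
obtained $F_L^D$ by changing the beam energy~\cite{H1}. To our knowledge,
Eq.~(\ref{old}) has remained the only route from the asymmetry to a value of
$R^D$.

Here we replace Eq.~(\ref{old}) by exact relations that contain no gluon
density. The main results are the identity~(\ref{identity}) among the three
cross sections, the reconstruction~(\ref{abel}),~(\ref{solve}) of both
$\sigma_T$ and $\sigma_L$ from $\sigma_{LT}$, its leading-twist
form~(\ref{WW}), and the optimal bounds~(\ref{window}),~(\ref{slope}). As
in~\cite{P,NPZ} we treat the $q\bar q$ component, which dominates at large
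$\beta$. ``Exact'' refers to this component. Multiple scattering and the
small-$x$ evolution of the target are included, but the $O(\alpha_S)$
corrections to the photon impact factor are not.

With $\sigma_i\equiv d\sigma_i^D/dM^2dp^2$, the cross section is
\begin{align}
Q^2y\frac{d\sigma}{dQ^2dy\,dM^2dp^2d\phi}
=\frac{\alpha_{em}}{2\pi^2}\Big[&\big(1-y+\tfrac12y^2\big)\sigma_T
+(1-y)(\sigma_L+\sigma_{TT'}\cos2\phi)\nonumber\\
&+(2-y)\sqrt{1-y}\;\sigma_{LT}\cos\phi\Big].
\label{xs}
\end{align}
We keep $x_\Pom$ fixed throughout and put $\lambda=M^2/Q^2=(1-\beta)/\beta$.
The structure functions are $F_i\propto Q^4\sigma_i/\beta$, with a common
constant.

Let the quark have mass $m$ and carry the fraction $z$ of the photon
momentum. Put
\[
u=z(1-z),\qquad a=\epsilon^2=uQ^2+m^2,\qquad k^2=uM^2-m^2,\qquad
\vec P=\vec k-(\tfrac12-z)\vec p .
\]
The eikonal amplitudes~\cite{P,NZ,CGC} are
\begin{equation}
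\begin{split}
\vec\Phi_1&=\frac{i}{2\pi}\int d^2r\,e^{-i\vec P\cdot\vec r}\,
\frac{\vec r}{r}\,\epsilon K_1(\epsilon r)\,\sigma(\vec r,\vec p),\\
\Phi_2&=\frac{1}{2\pi}\int d^2r\,e^{-i\vec P\cdot\vec r}\,
K_0(\epsilon r)\,\sigma(\vec r,\vec p).
\end{split}
\label{amp}
\end{equation}
Here $\sigma(\vec r,\vec p)$ is the dipole amplitude, Fourier transformed in
the position of the midpoint of the dipole. It depends on $x_\Pom$, but not
on $z$, $Q^2$ or $M^2$. The two-gluon amplitudes of~\cite{P} correspond to
$\sigma\propto\int d^2\kappa\,\kappa^{-4}f\,
[\cos(\vec p\cdot\vec r/2)-\cos(\vec\kappa\cdot\vec r)]$,
with $f$ the unintegrated gluon density. We assume only that $\sigma$ is
bounded and is continuous at $\vec p=0$. It may be complex, and it may carry a
label for the final state of the target, which is summed over in all products.

Define
\[
\cA=|\vec\Phi_1|^2,\qquad \cB=|\Phi_2|^2,\qquad
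\vec j={\rm Re}\,\vec\Phi_1\Phi_2^*,\qquad \cC=\vec P\cdot\vec j .
\]
The helicity cross sections~\cite{P} then read
\begin{equation}
\begin{split}
\sigma_T&=\cN\int dz\,u\,\big\langle(1-2u)\cA+m^2\cB\big\rangle,\qquad
\sigma_L=4\cN Q^2\int dz\,u^3\langle\cB\rangle,\\
\sigma_{LT}\cos\phi&=2\cN Q\int dz\,u^2(1-2z)\,
\langle\vec n\cdot\vec j\rangle .
\end{split}
\label{hel}
\end{equation}
The integrals run over $uM^2\ge m^2$, and the brackets average over the
direction of $\vec k$. The transverse unit vector $\vec n$ lies in the lepton
plane, with $\vec n\cdot\vec p=p\cos\phi$. The constant
$\cN\propto\alpha_{em}e_f^2$ drops out of the final relations, and flavours
of equal mass can be added.

Since the $K_n$ fall exponentially, Eqs.~(\ref{amp}) may be differentiated
under the integral. Rescaling $r$ gives, uniformly in $\vec P$,
\begin{equation}
|\vec\Phi_1|\le c\,a^{-1/2},\qquad |\Phi_2|\le c\,a^{-1}.
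\label{bounds}
\end{equation}
Each $\nabla_P$ adds a factor $a^{-1/2}$ to these bounds, and each
$\partial_a$ adds a factor $a^{-1}$.

At $\vec p=0$ and for an unpolarized target, $\cA$, $\cB$ and $\cC$ depend
only on $s=P^2$ and $a$. Also $\vec j=\vec P\,\cC/s$, so that
$\nabla\cdot\vec j=2\partial_s\cC$. For any $f(s,a)$ we write
\begin{equation}
\hat f(M^2,Q^2)=\cN\int dz\,u(1-4u)\,f(uM^2-m^2,\,uQ^2+m^2).
\label{hat}
\end{equation}

As noticed in~\cite{NPZ}, the interference is produced by the recoil shift
$\vec d=(\frac12-z)\vec p$. Symmetrizing Eq.~(\ref{hel}) under $z\to1-z$
gives
\[
\sigma_{LT}\cos\phi=\cN Q\int dz\,u^2(1-2z)\,
\vec n\cdot\big\langle\vec j(\vec k-\vec d)-\vec j(\vec k+\vec d)\big\rangle .
\]
By Eq.~(\ref{bounds}), $u^2|\nabla_i j_l|\le c'/Q^4$. We may therefore divide
by $p$ and let $p\to0$ under the integral, even for $m=0$. At $p=0$ we have
$\langle\nabla_i j_l\rangle=\delta_{il}\,\partial_s\cC$. Using
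$(1-2z)^2=1-4u$ and $\cC(0,a)=0$, we find
\begin{equation}
\sigma'_{LT}\equiv\lim_{p\to0}\frac{\sigma_{LT}}{p}
=-Q\,\frac{\partial\hat\cC}{\partial M^2},
\qquad\text{so that}\qquad
\hat\cC=-\frac1Q\int_{4m^2}^{M^2}dM'^2\,\sigma'_{LT}.
\label{LT}
\end{equation}
Thus $\hat\cC$ is an observable. From now on $\sigma_T$ and $\sigma_L$ are
taken at $p=0$, unless stated otherwise.

For statements about the leading twist~\cite{GBW} we also assume colour
transparency, $|\sigma|\le c\,r^{2\gamma}$ with $\frac12<\gamma\le1$. This
multiplies the bounds~(\ref{bounds}) by $\min(1,a^{-\gamma})$. Put $Y=uQ^2$,
so that $s=\lambda Y-m^2$ and $a=Y+m^2$. For $Q^2\to\infty$ at fixed $\beta$,
the region $u>1/8$ contributes $O(Q^{2-4\gamma})\to0$ to $Q^4\sigma_T$ and
$Q^5\sigma'_{LT}$. Dominated convergence in the remaining region gives
\begin{equation}
Q^4\sigma_T\to2\cN\int_{m^2/\lambda}^\infty dY\,Y(\cA+m^2\cB),\qquad
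Q^5\sigma'_{LT}\to-2\cN\int_{m^2/\lambda}^\infty dY\,Y^2\partial_s\cC .
\label{twist}
\end{equation}

As a check, take $m>0$ and $\sigma\propto r^2$. With a common factor omitted,
$\Phi_2=(a-s)/(a+s)^3$ and $\vec\Phi_1=2a\vec P/(a+s)^3$. Change variables to
$s/(s+a)=\xi=(1-\beta)(1-v)$. The two integrals in Eq.~(\ref{twist}) are then
in the ratio of
\begin{align*}
\int_0^1dv\,\big[4\xi(1-\xi)^2+(1-\beta)v(1-2\xi)^2\big]
&=\tfrac16(1-\beta)(3+4\beta+8\beta^2),\\
-2\beta\int_0^1dv\,(1-\xi)(1-9\xi+12\xi^2)&=2\beta^3(2-3\beta).
\end{align*}
So Eq.~(\ref{old}) is the special case $\sigma\propto r^2$.

\section{The $LT$ interference in terms of $\sigma_T$ and $\sigma_L$}

The key point is that a shift of the transverse momentum can be traded for a
change of the photon virtuality. The Bessel recurrences
$\partial_a[\epsilon K_1(\epsilon r)]=-\frac12rK_0(\epsilon r)$ and
$2a\,\partial_aK_0(\epsilon r)=-\epsilon rK_1(\epsilon r)$ give, for every
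$\sigma$,
\begin{equation}
\nabla\Phi_2=2\,\partial_a\vec\Phi_1,\qquad
\nabla\cdot\vec\Phi_1=-2a\,\partial_a\Phi_2 .
\label{CR}
\end{equation}
Inserting these in $\nabla\cdot\vec j$, we obtain
\begin{equation}
2\,\partial_s\cC=\partial_a\cA-a\,\partial_a\cB .
\label{first}
\end{equation}

The three cross sections weight $z$ differently, and this has to be undone.
Let $\vartheta=Q^2\partial/\partial Q^2$ at fixed $M^2$, and let
$D=Q^2\partial/\partial Q^2$ at fixed $\beta$. Equation~(\ref{hat}) can be
written as
\begin{equation}
Q^4\hat f=2\cN\int^{Q^2/4}_{m^2/\lambda}dY\,Y\sqrt{1-4Y/Q^2}\;
f(\lambda Y-m^2,\,Y+m^2).
\label{hatY}
\end{equation}
Differentiating at fixed $\lambda$ gives the first of the relations
\[
2\cN\int dz\,u^2f=(D+2)\hat f,\qquad \cN\int dz\,uf=(2D+5)\hat f,
\]
and the second follows from $u=u(1-4u)+4u^2$. With $Y=a-m^2$ they yield
\begin{equation}
\begin{gathered}
\sigma_T=(D+3)\hat\cA+m^2(2D+5)\hat\cB,\qquad
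\sigma_L=2(D+2)\widehat{Y\cB},\\
(D+2)\hat\cB=\frac{2}{Q^2}(2D+5)\widehat{Y\cB}.
\end{gathered}
\label{TL}
\end{equation}
The operator $D+n$ is inverted by an average over lower scales at fixed
$\beta$,
\[
(S_nf)(M^2,Q^2)=\int_0^1d\tau\,\tau^{n-1}f(\tau M^2,\tau Q^2).
\]
There is no integration constant. For $m>0$ all these functions vanish below
threshold. For $m=0$ the terms with $\hat\cB$ are absent, and $\hat\cA$ and
$\widehat{Y\cB}$ are $O(1/Q^2)$ by Eq.~(\ref{bounds}).

Now multiply Eq.~(\ref{first}) by $Y$ and apply the transform~(\ref{hat}). It
turns $Y\partial_a$ into $\vartheta$ and $Y\partial_s\cC$ into
$Q^2\partial\hat\cC/\partial M^2$. By Eq.~(\ref{LT}),
\[
-2Q\sigma'_{LT}=\vartheta\hat\cA-(\vartheta-1)\widehat{Y\cB}
-m^2\vartheta\hat\cB .
\]
Eliminating the transforms with Eq.~(\ref{TL}) and $S_3(2D+5)=2-S_3$, we
arrive at
\begin{equation}
\boxed{\;
-2Q\sigma'_{LT}=\vartheta S_3\sigma_T-\tfrac12(\vartheta-1)S_2\sigma_L
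-m^2\vartheta\,(3-S_3)\,S_2\,\frac{2\sigma_L+S_2\sigma_L}{Q^2}\;}
\label{identity}
\end{equation}
No expansion in $1/Q^2$ has been made. The relation is linear in the cross
sections, so it also holds for nuclei and for proton dissociation. Where
$\sigma_L$ is known from runs at several energies, it is a test of the
$q\bar q$ mechanism that needs no model of the target.

\section{Reconstruction of $\sigma_T$ and $\sigma_L$ from the asymmetry}

We now take an elastically scattered proton and $C$-even exchange, as
in~\cite{P,NPZ}. Then $\sigma(\vec r,0)=\sigma(r)$. Indeed, by angular
momentum conservation a forward helicity-flip amplitude would be odd in
$\vec r$, and hence $C$-odd. Isotropy supplies a second identity.

Write $\vec\Phi_1=\vec P\,\psi/s$. Then
\begin{equation}
\Phi_2=\int_0^\infty r\,dr\,J_0(Pr)K_0(\epsilon r)\sigma(r),\qquad
\frac{\psi}{s}=\int_0^\infty r\,dr\,\frac{J_1(Pr)}{P}\,
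\epsilon K_1(\epsilon r)\sigma(r).
\label{radial}
\end{equation}
Both functions are smooth for $s\ge0$ and are $O(1/a)$, and each $\partial_s$
adds a factor $1/a$ to this bound. Equations~(\ref{CR}) become
$\partial_a\psi=s\,\partial_s\Phi_2$ and
$\partial_s\psi=-a\,\partial_a\Phi_2$. Since $\cC={\rm Re}\,\psi\Phi_2^*$ and
$s\cA=|\psi|^2$, they give
\begin{equation}
2a\,\partial_a\cC=s\,\partial_s(a\cB)-\partial_s(s\cA).
\label{second}
\end{equation}

Equations~(\ref{first}) and~(\ref{second}) can be solved for $\cA$ and $\cB$.
In terms of the commuting operators $\theta_s=s\partial_s$ and
$\theta_a=a\partial_a$, they read
\[
\theta_a\cA-(\theta_a-1)(a\cB)=2a\,\partial_s\cC,\qquad
-(\theta_s+1)\cA+\theta_s(a\cB)=2a\,\partial_a\cC .
\]
The determinant of this system is only of first order:
$\theta_a\theta_s-(\theta_a-1)(\theta_s+1)=1+\theta_s-\theta_a$. Hence
\begin{equation}
\begin{split}
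(1+\theta_s-\theta_a)\,\cA&=W_T[\cC]\equiv
2a\,(s\,\partial_s^2+a\,\partial_a^2)\,\cC,\\
(1+\theta_s-\theta_a)(a\cB)&=W_L[\cC]\equiv
W_T[\cC]+2a\,(\partial_s+\partial_a)\,\cC .
\end{split}
\label{transport}
\end{equation}
For any $f$,
\[
\frac{d}{d\tau}\big[\tau f(\tau s,a/\tau)\big]
=\big[(1+\theta_s-\theta_a)f\big](\tau s,a/\tau).
\]
By Eq.~(\ref{bounds}), $\cA$ and $a\cB$ are $O(1/a)$, so the boundary term at
$\tau\to0$ vanishes. We obtain
\begin{equation}
\boxed{\;
\cA(s,a)=\int_0^1d\tau\,W_T[\cC](\tau s,a/\tau),\qquad
a\cB(s,a)=\int_0^1d\tau\,W_L[\cC](\tau s,a/\tau)\;}
\label{solve}
\end{equation}

It remains to get $\cC$ from the observable $\hat\cC$. At fixed $\lambda$,
Eq.~(\ref{hatY}) is an Abel transform in $\eta=Q^2/4$. Using
$\int_{Y'}^Yd\eta\,\sqrt{(\eta-Y')/(Y-\eta)}=\frac\pi2(Y-Y')$, we invert it:
\begin{equation}
\boxed{\;
\cC(\lambda Y-m^2,\,Y+m^2)=\frac{16}{\pi\cN Y}\,
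\frac{\partial^2}{\partial Y^2}
\int_{m^2/\lambda}^Y\frac{d\eta\;\eta^{5/2}}{\sqrt{Y-\eta}}\,
\hat\cC(4\lambda\eta,4\eta)\;}
\label{abel}
\end{equation}
This covers all $s\ge0$ and $a>m^2$, a domain that the paths in
Eq.~(\ref{solve}) do not leave.

Equations~(\ref{LT}), (\ref{abel}), (\ref{solve}) and~(\ref{hel}), applied in
this order, express $\sigma_T$ and $\sigma_L$ as explicit linear functionals
of $\sigma'_{LT}$. Consequently \emph{the $\cos\phi$ term alone determines
$R^D$ in the forward direction, for any dipole cross section, any quark mass
and all twists}. The $\phi$-averaged cross section is not used, and it
provides an independent check. The reconstruction at given $M^2$ and $\beta$
involves only $M'^2\le M^2$ and $\beta'\ge\beta$. It therefore never moves
towards the small $\beta$ at which $q\bar qg$ states dominate, and below the
charm threshold no flavour tagging is needed. (A different reconstruction, of
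the longitudinal amplitude from the angular distribution of dijets, is given
in~\cite{AA}.)

For massless quarks the Abel inversion can be skipped. The operators in
Eq.~(\ref{transport}) are invariant under a common rescaling of $s$ and $a$,
so they commute with the transform~(\ref{hat}) and with $D$. Read $W_{T,L}$
with $(s,a)$ replaced by $(M^2,Q^2)$, and use Eq.~(\ref{TL}). For any
$0<\tau_0<1$,
\begin{equation}
\begin{split}
\sigma_T(M^2,Q^2)&=(D+3)\int_{\tau_0}^1d\tau\,W_T[\hat\cC]
\Big(\tau M^2,\frac{Q^2}{\tau}\Big)
+\tau_0\,\sigma_T\Big(\tau_0M^2,\frac{Q^2}{\tau_0}\Big),\\
\sigma_L(M^2,Q^2)&=2(D+2)\int_{\tau_0}^1d\tau\,W_L[\hat\cC]
\Big(\tau M^2,\frac{Q^2}{\tau}\Big)
+\tau_0\,\sigma_L\Big(\tau_0M^2,\frac{Q^2}{\tau_0}\Big).
\end{split}
\label{finite}
\end{equation}
The last terms vanish as $\tau_0\to0$. At finite $\tau_0$ they are
non-negative, and for $y<1$ they are bounded through Eq.~(\ref{xs}) by the
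$\phi$-averaged cross section at the end point. A finite range of $Q^2$
therefore gives two-sided bounds on $\sigma_T$ and $\sigma_L$. Written in
terms of structure functions, the remainders carry a factor $\tau_0^3$.

At leading twist and $m=0$ all derivatives of the data can be removed. Put
\[
T(\lambda)=\int_0^\infty da\,a\,\cA(\lambda a,a),\qquad
V(\lambda)=\int_0^\infty da\,a\,\cC(\lambda a,a).
\]
By Eq.~(\ref{twist}), $\beta F_T\propto T$ and $\beta QF_{LT}/p\propto-V'$,
with the same constant. Under these integrals $\theta_s$ becomes
$\lambda\partial_\lambda$ and $\theta_a$ becomes
$-\lambda\partial_\lambda-2$. The boundary terms vanish by
Eq.~(\ref{bounds}) and colour transparency. The first of
Eqs.~(\ref{transport}) turns into
\[
\lambda T'+\tfrac32T=\lambda(1+\lambda)V''+6\lambda V'+6V .
\]
Multiply by $\lambda^{1/2}$ and integrate from zero, where $T$ is finite and
$V=0$. After integrating by parts,
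\[
T=(1+\lambda)V'+4V-\frac{1}{2\lambda^{3/2}}
\int_0^\lambda d\lambda'\sqrt{\lambda'}\,(3+\lambda')\,V'(\lambda').
\]
With $f_{LT}=\lim_{p\to0}QF_{LT}/p$ and $\lambda'=(1-\beta')/\beta'$, this is
\begin{equation}
\boxed{\;
\beta F_T(\beta)=-f_{LT}(\beta)-\int_\beta^1\frac{d\beta'}{\beta'}
\left[4-\frac{3+\lambda'}{2\lambda}\sqrt{\frac{\lambda'}{\lambda}}\,\right]
f_{LT}(\beta')\;}
\label{WW}
\end{equation}
Like the Wandzura--Wilczek relation~\cite{WW}, Eq.~(\ref{WW}) connects a
twist-2 and a twist-3 function, but here no part of the $q\bar q$ contribution
at these twists has been dropped. It takes the place of Eq.~(\ref{old}) in the
method of~\cite{P,NPZ}: one computes $F_T$ from the interference at the same
$Q^2$, and then $F_L=F_2-F_T$. The formula is stable. Since
$(3+\lambda')\beta'\le3$, an error of at most $\delta$ in $f_{LT}$ changes
$\beta F_T$ by at most $[2+4\ln(1/\beta)]\,\delta$.

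The all-twist formulas are more demanding, because they differentiate the
data. All forms of the reconstruction require an extrapolation to $p=0$, and
they rely on parton--hadron duality in the resonance region. We have not
assessed the experimental precision that can be reached.

\section{The $LT/T$ ratio and the diffraction cone at large $\beta$}

We finally determine how far the ratio $F_{LT}/F_T$ itself can vary. We work
at leading twist, with any $m\ge0$ and any non-negative unintegrated gluon
density:
\[
\sigma(r)=\int d\mu(\kappa^2)\,[1-J_0(\kappa r)],\qquad d\mu\ge0,\qquad
0<\int(1+\kappa^{2\gamma})\,d\mu<\infty .
\]
Define
\[
g(a)=\int d\mu\,\frac{\kappa^2}{a+\kappa^2},\qquad w=g-ag',\qquad
\omega=\frac{m^2}{1-\beta}.
\]
Then $g\le w\le2g$, and both $ag$ and $aw$ are non-decreasing. At $s=0$ we
have $\Phi_2=g/a$ and $\psi/s=w/a$.

The inequality $1-J_0(x)\le\min(x^2/4,2)$ implies
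$0\le\sigma(r)\le(2+ar^2/4)\,g(a)$. By Eq.~(\ref{radial}), the $n$-th
$s$-derivatives of $\Phi_2$ and $\psi/s$ are therefore bounded by
$c_n\,g/a^{n+1}$, with absolute constants $c_n$. It follows that
\begin{equation}
\cA=\frac{sw^2}{a^2},\qquad \cB=\frac{g^2}{a^2},\qquad
\partial_s\cC=\frac{gw}{a^2},\qquad
\partial_s(s\,\partial_s\cA)=\frac{w^2}{a^2},
\label{smalls}
\end{equation}
each up to a factor $1+O(s/a)$. In Eq.~(\ref{twist}) we have
$s=\lambda(a-\omega)\le\lambda a$, $Y=a[1+O(\lambda)]$ and
$m^2=\beta\lambda\omega$. Hence
\begin{equation}
\begin{gathered}
-(1-\beta)\frac{f_{LT}}{F_T}=\rho\,[1+O(1-\beta)],\qquad
\rho=\frac1Z\int_\omega^\infty da\,gw,\\
Z=\int_\omega^\infty da\,\Big[\Big(1-\frac\omega a\Big)w^2
+\frac\omega a\,g^2\Big].
\end{gathered}
\label{rho}
\end{equation}
The error is uniform in the mass and in the gluon density. We shall show that
\begin{equation}
\boxed{\;\frac9{14}\le\rho\le\frac45\quad\text{for any }m,\qquad
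\frac9{14}\le\rho<\frac23\quad\text{for }m=0\;}
\label{window}
\end{equation}
and that none of these constants can be improved.

Let $I_0=\int_\omega^\infty g^2da$ and
$I_n=\int_\omega^\infty(a-\omega)^ng'^2da$ for $n=1,2$, and put
$E=g(\omega)^2$. Integration by parts gives
\[
\rho=\frac{3I_0+\omega E}{2Z},\qquad Z=2I_0+I_2+\omega I_1 .
\]

Consider first the upper bound, for $\omega>0$. Since
$g\ge\omega g(\omega)/a$, we have $I_0\ge\omega E$ and
\[
\int_\omega^\infty da\,\frac{a-\omega}{a}\,(-g')
=\omega\int_\omega^\infty da\,\frac{g}{a^2}\ge\frac{g(\omega)}2 .
\]
By the Cauchy--Schwarz inequality, the square of the left side is at most
$(I_2+\omega I_1)/2\omega$. Thus $I_2+\omega I_1\ge\omega E/2$. Together these
give $I_0+8(I_2+\omega I_1)\ge5\omega E$, which is $\rho\le4/5$. For
$\omega=0$ we use instead $I_0=-2\int agg'da<2\sqrt{I_0I_2}$. The inequality
is strict because $a^{-1/2}$ is not square integrable, and it gives
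$\rho<2/3$.

For the lower bound we compare kernels, in the spirit of the bounds on
inclusive structure functions in~\cite{EN}. The function $g(\omega+v)$ is a
positive superposition of $1/(v+q)$, with $q=\omega+\kappa^2$. For a pair
$q,q'=q_0e^{\pm x}$, the kernels of $I_0$ and $I_2$ are
\begin{align*}
\int_0^\infty\frac{dv}{(v+q)(v+q')}&=\frac{x}{q_0\sinh x},\\
\int_0^\infty\frac{v^2\,dv}{(v+q)^2(v+q')^2}
&=\frac{\sinh x\cosh x-x}{2q_0\sinh^3x}.
\end{align*}
The second is at most one third of the first. This is the inequality
$3\sinh2x\le2x(2+\cosh2x)$ for $x\ge0$, which holds term by term in the Taylor
series. Hence $I_2\le I_0/3$. Minkowski's inequality and
$\int_0^\infty v\,dv/(v+q)^4=1/6q^2$ give $I_1\le E/6$. Therefore
$9(I_2+\omega I_1)\le3I_0+7\omega E$, which is $\rho\ge9/14$.

To see that the bounds are optimal, take gluons of a single $\kappa$. Then
$\rho\to4/5$ for $\kappa^2/\omega\to0$, where $g\propto1/a$, and $\rho=9/14$
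at $\omega=0$. For $m=0$ take also $d\mu=d\kappa^2/\kappa^3$ on
$1/L<\kappa^2<L$. Then $g\simeq\pi a^{-1/2}$ over this range, and as
$L\to\infty$ we get $I_2/I_0\to1/4$ and $\rho\to2/3$.

Equation~(\ref{old}) gives $\rho=4/5$, the extreme value, which massless
quarks cannot reach. As $\beta\to1$, its use returns a fraction $5\rho/4$ of
the true $F_T$ and assigns the rest to $F_L$. This fraction lies between
$45/56$ and $1$, and for $m=0$ it is below $5/6$. These limits are asymptotic.
At $\beta=0.9$ the $O(1-\beta)$ terms already reduce $4/5$ to $0.47$ in
Eq.~(\ref{old}), so at finite $\beta$ the relations of Sec.~3 should be used.

The same estimates control the diffraction cone. Take $m>0$ and, as
in~\cite{P,NPZcone}, write
$\sigma(\vec r,\vec p)=\sigma(r)(1-\frac12B_{3\Pom}p^2)$ at small $p$. The
forward slope of $\sigma_T$ is then $B_{3\Pom}+\Delta B$, where $\Delta B$
comes from the recoil shift. (A related recoil expansion for diffractive
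transverse momentum distributions is given in~\cite{Wang}.) For a function
$H(s)$, the average over a circle displaced by $\vec d$ is
$H+d^2\,\partial_s(s\,\partial_sH)+O(d^4)$, and here $d^2=(1-4u)p^2/4$. We
apply this to $H=\cA+m^2\cB$ in Eq.~(\ref{twist}). The term
$m^2\partial_s(s\,\partial_s\cB)=O(m^2g^2/a^3)$ is of relative order
$\lambda$, so Eq.~(\ref{smalls}) gives
\[
m^2\Delta B=-\frac{G}{4Z}\,[1+O(1-\beta)],\qquad
G=\omega\int_\omega^\infty da\,\frac{w^2}{a}.
\]
In the variable $v=\omega/a$ the function $(aw)^2$ is non-increasing. Hence
\[
\int_\omega^\infty da\,\Big(1-\frac\omega a\Big)w^2-G
=\frac1\omega\int_0^1dv\,(1-2v)(aw)^2\ge0 .
\]
The second term of $Z$ is at least $G/4$, because $g\ge w/2$. Thus
$Z\ge5G/4$ and, up to a factor $1+O(1-\beta)$,
\begin{equation}
\boxed{\;-\frac1{5m^2}\le\Delta B<0\;}
\label{slope}
\end{equation}
For gluons of a single $\kappa$, $m^2\Delta B$ approaches the two ends of this
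range as $\kappa^2/\omega\to0$ and $\kappa^2/\omega\to\infty$. So the drop of
the slope at large $\beta$ found in~\cite{P,NPZcone} occurs for every
non-negative gluon density, and the value $-1/(5m^2)$ given in~\cite{P} is the
largest drop possible.

\end{document}
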